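\documentclass[3p,times,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}[thm]{Remark}
\numberwithin{equation}{section}
\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of well-posedness in $H^2$ for a generalized derivative
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayashi and Ozawa proved that the Dirichlet problem for
$i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0$ on an arbitrary interval
is locally well-posed in $H^2$ for all $\sigma\ge 1/2$. We give a short,
self-contained proof of their theorem. One stability estimate in $L^2$ yields the
uniform bound for approximate solutions, their convergence, the continuity of the
limit in $H^2$, uniqueness and continuous dependence. The proof uses no
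conservation law and no compactness argument, and the equation is never
differentiated.
\end{abstract}

\begin{keyword}
Derivative nonlinear Schr\"odinger equation \sep spectral projection \sep
$L^2$ stability
\end{keyword}

\end{frontmatter}

\section{Introduction}

This note concerns the generalized derivative nonlinear Schr\"odinger equation on
an open interval $\Omega\subset\mathbb{R}$, bounded or not, with zero boundary
values:
\begin{align}
\begin{cases}
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0, & (t,x)\in\mathbb{R}\times\Omega,\\
u(t,x)=0, & (t,x)\in\mathbb{R}\times\partial\Omega,\\
u(0,x)=\varphi(x), & x\in\Omega .
\end{cases}
\label{NLS}
\end{align}
The unknown $u$ takes complex values, and $\sigma>0$. The cubic case $\sigma=1$
arises in nonlinear optics \cite{Moses} and, after a gauge transformation, in the
study of Alfv\'en waves \cite{Mio}. For its Cauchy theory we refer to
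\cite{TF,NHO} and, for recent global results on the line and on the circle, to
\cite{HKNV,BP}.

For other powers, the limited smoothness of $|u|^{2\sigma}$ adds to the difficulty
caused by the derivative. Hao \cite{Hao} and Santos \cite{Santos} obtained local
results on the line. On the torus, Ambrose and Simpson \cite{AS} proved
well-posedness in $H^2$ for $\sigma\ge1$ by a Fourier cutoff and an $H^2$ energy
estimate. Hayashi and Ozawa \cite{HO} reached $\sigma\ge1/2$ on every interval.
Later, Pineau and Taylor \cite{PT} treated $H^s(\mathbb{R})$ for $1/2<\sigma<1$
and $2-\sigma<s<4\sigma$, using frequency-dependent gauge transformations and
fractional time derivatives. Hayashi, Ozawa and Visciglia \cite{HOV} constructed
global $H^2$-solutions on the torus for $\sigma>1$ and data small in $H^1$.

Our purpose is to give a simpler proof of the main $H^2$ result of Hayashi and
Ozawa \cite[Theorem 1.1]{HO}. Their $H^1$ theory for $\sigma\geq1$ is built on
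that result and is not revisited here. We prove it in the following quantitative
form.

\begin{thm}
\label{main}
Let $\sigma\ge1/2$ and $M>0$. There is $T=T(M,\sigma,\Omega)>0$ with the
following properties.
\begin{enumerate}[(i)]
\item For each $\varphi\in H^2(\Omega)\cap H^1_0(\Omega)$ with
$\|\varphi\|_{H^2}\le M$, problem \eqref{NLS} has exactly one solution
$u\in C([-T,T];H^2(\Omega)\cap H^1_0(\Omega))$.
\item If $u$ and $v$ are the solutions with two such data $\varphi$ and $\psi$,
then for $0\le s<2$,
\begin{align*}
\sup_{|t|\le T}\|u(t)-v(t)\|_{H^s}\le
C(M,s,\sigma,\Omega)\,\|\varphi-\psi\|_{L^2}^{1-s/2}.
\end{align*}
\end{enumerate}
In particular, let $\varphi_n\to\varphi$ in $H^2(\Omega)\cap H^1_0(\Omega)$ and
take $M=\|\varphi\|_{H^2}+1$. Then for large $n$ the solution $u_n$ with datum
$\varphi_n$ exists on $[-T,T]$, and $u_n\to u$ in $C([-T,T];H^s(\Omega))$ for
every $0\le s<2$.
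\end{thm}

\begin{rem}
All that we use about the coefficient $z\mapsto|z|^{2\sigma}$ is that it is real,
is Lipschitz on bounded sets, and vanishes at $0$. The endpoint $\sigma=1/2$
therefore needs no separate treatment. It matters that the coefficient is real:
with $u$ in place of $|u|$, the problem on the line is ill-posed \cite{Christ}.
\end{rem}

The proof in \cite{HO} starts from a Yosida regularization. It bounds the
approximate solutions in $H^1$ by means of the conserved charge and energy and an
auxiliary estimate in $L^{4\sigma+2}$. It then bounds them in $H^2$ by
differentiating the equation in time. A further computation, with five terms and
a lemma on resolvents, shows that they converge. For uniqueness and continuous
dependence it refers to \cite{AS}.

We replace these arguments by the $L^2$ stability estimate \eqref{stab}, applied
to three kinds of pairs. First, we compare a solution with its own time translate
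and with a function constant in time. This controls $\|\partial_tu\|_{L^2}$. The
nonlinear term is then H\"older continuous in time, so the equation bounds $u$ in
$H^2$ directly, with no preliminary $H^1$ theory. The same control, applied to the
limit, gives continuity in $H^2$. Second, we compare two approximate solutions,
which gives convergence. Third, we compare two exact solutions, which gives
uniqueness and continuous dependence.

The individual devices are known, and our contribution is to arrange them so that
this one estimate suffices. Approximation by orthogonal projections is used for
this equation in \cite{AS,HOV}. The $L^2$ estimate for differences and the
construction of the solution as the limit of a Cauchy sequence are in \cite{HO};
see also \cite{Hayashi}. So is the idea of reaching $H^2$ through $\partial_tu$,
which goes back to Kato \cite{Kato87}. The comparison with translates and
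constants comes from the theory of nonlinear semigroups
\cite{Komura,Kato67,Brezis}; see \cite{CO,KT} for locally dissipative operators.
Deducing strong continuity from weak continuity and a bound on a norm is also
classical \cite{KL}, and is done with the $H^2$ norm in \cite{AS,HOV}.

The whole proof is in Section \ref{SH2}. We establish the stability estimate in
Section \ref{Sstab}, construct approximate solutions in Section \ref{Sapp}, pass
to the limit in Section \ref{Sconv}, and conclude in Section \ref{Sproof}.

\medskip
\noindent{\bf Notation.}\quad
Function spaces are taken over $\Omega$. We write $\|\cdot\|$ for the norm of
$L^2$ and $(f,h)=\mathrm{Re}\int_\Omega f\overline{h}\,dx$ for its \emph{real}
scalar product. A prime denotes the time derivative in $L^2$, and
$\rightharpoonup$ denotes weak convergence in $L^2$. Constants may depend on
$\sigma$ and $\Omega$.

The operator $A=1-\partial_x^2\geq 1$ with domain $D=H^2\cap H^1_0$ is
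self-adjoint in $L^2$, and its form domain is $H^1_0$. We take $\|Af\|$ as the
$H^2$ norm on $D$; it is equivalent to the usual one. We set
\begin{align*}
B_R=\{f\in D:\ \|Af\|\le R\}.
\end{align*}
For $m\in\mathbb{N}$, let $P_m=\mathbf{1}_{[1,m]}(A)$ be the spectral projection
of $A$, and let $X_m=P_mL^2\subset D$. By the spectral theorem, $P_m$ commutes
with $A$, converges strongly to the identity, and satisfies
\begin{align}
\|AP_mf\|\le m\|f\|\quad(f\in L^2),\qquad
\|(1-P_m)f\|\le m^{-1/2}\|f\|_{H^1}\quad(f\in H^1_0).
\label{Pm}
\end{align}
We also put $P_\infty=1$ and $X_\infty=L^2$.

\section{Well-posedness in $H^2$}
\label{SH2}

\subsection{The stability estimate}
\label{Sstab}

We write the equation in \eqref{NLS} as $u'=F(u)$, where
\begin{align*}
F(u)=-iAu+g(u),\qquad g(u)=iu-|u|^{2\sigma}\partial_xu\qquad(u\in D),
\end{align*}
and we set $F_m=P_mF$ for $m\in\mathbb{N}\cup\{\infty\}$.

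\begin{lem}
\label{Flem}
For each $R>0$ there is $K=K(R)>0$ such that, for all $u,v\in B_R$,
\begin{align}
&g(u)\in H^1_0\quad\text{and}\quad\|g(u)\|_{H^1}\le K,\label{g1}\\
&\|g(u)-g(v)\|\le K\|u-v\|_{H^1}\le K\bigl(2R\|u-v\|\bigr)^{1/2},\label{g2}\\
&|(F(u)-F(v),u-v)|\le K\|u-v\|^2.\label{mono}
\end{align}
Moreover, if $f_n\in B_R$ and $f_n\to f$ in $L^2$, then $f\in B_R$ and
$F(f_n)\rightharpoonup F(f)$.
\end{lem}

\begin{proof}
Put $a=|u|^{2\sigma}$, $b=|v|^{2\sigma}$ and $w=u-v$. Since
$H^1\subset L^\infty$, the functions $u$, $v$, $\partial_xu$, $\partial_xv$ are
bounded by $C(R)$. Since $2\sigma\ge1$, the map $z\mapsto|z|^{2\sigma}$ is
Lipschitz on bounded sets. Hence $a$ is a Lipschitz function of $x$, and
\begin{align*}
\|a\|_{L^\infty}+\|\partial_xa\|_{L^\infty}\le C(R),\qquad
\|(a-b)\partial_xv\|\le C(R)\|w\|.
\end{align*}
Thus $a\,\partial_xu$ is bounded in $H^1$. It vanishes on $\partial\Omega$
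because $a$ does, and \eqref{g1} follows. The identity
\begin{align*}
g(u)-g(v)=iw-a\,\partial_xw-(a-b)\partial_xv
\end{align*}
and the inequality $\|w\|_{H^1}^2=(Aw,w)\le2R\|w\|$ give \eqref{g2}. As
$(iAw,w)=(iw,w)=0$ and $a$ is real, one integration by parts gives
\begin{align*}
(F(u)-F(v),w)=\frac12\int_\Omega(\partial_xa)|w|^2\,dx
-\bigl((a-b)\partial_xv,w\bigr),
\end{align*}
which proves \eqref{mono}.

For the last assertion, $\|AP_kf\|=\lim_n\|AP_kf_n\|\le R$ for every
$k\in\mathbb{N}$, so $f\in B_R$. The bounded sequence $Af_n$ satisfies
$(Af_n,\chi)=(f_n,A\chi)\to(Af,\chi)$ for $\chi$ in the dense set $D$, so
$Af_n\rightharpoonup Af$. Finally, $g(f_n)\to g(f)$ in $L^2$ by \eqref{g2}.
\end{proof}

Recall that a Lipschitz function of $t$ with values in $L^2$ is differentiable
almost everywhere and is the integral of its derivative.

\begin{lem}
\label{Slem}
Let $m\in\mathbb{N}\cup\{\infty\}$, $R>0$ and $K=K(R)$. Let $I$ be an interval,
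and let $u,v:I\to B_R\cap X_m$ be Lipschitz in the norm of $L^2$.
\begin{enumerate}[(i)]
\item If $\|u'-F_m(u)\|+\|v'-F_m(v)\|\le\varepsilon$ almost everywhere, then
\begin{align}
\|u(t)-v(t)\|\le e^{K|t-s|}\bigl(\|u(s)-v(s)\|+\varepsilon|t-s|\bigr)
\qquad\text{for all }s,t\in I.
\label{stab}
\end{align}
\item If $I$ is open and $u'=F_m(u)$ almost everywhere, then
\begin{align}
\|F_m(u(t))\|\le e^{K|t-s|}\|F_m(u(s))\|\qquad\text{for all }s,t\in I.
\label{speed}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $w=u-v$ takes values in $X_m$, so
$(F_m(u)-F_m(v),w)=(F(u)-F(v),w)$. By \eqref{mono}, the Lipschitz function
$y=\|w\|$ satisfies
\begin{align*}
|yy'|=|(w',w)|\le Ky^2+\varepsilon y
\end{align*}
almost everywhere. Also $y'=0$ almost everywhere on $\{y=0\}$. Hence
$|y'|\le Ky+\varepsilon$, and Gronwall's inequality gives \eqref{stab}.

(ii) Fix $s,t\in I$ and let $h>0$ be small. Apply (i) first to $u(\cdot+h)$ and
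$u$, with $\varepsilon=0$. Then apply it to $u$ and the constant function $u(s)$,
with $\varepsilon=\|F_m(u(s))\|$. This gives
\begin{align*}
\|u(t+h)-u(t)\|\le e^{K|t-s|}\|u(s+h)-u(s)\|
\le e^{K|t-s|}\,e^{Kh}h\,\|F_m(u(s))\|.
\end{align*}
By Lemma \ref{Flem}, $F_m(u(\cdot))$ is weakly continuous. Therefore
\begin{align*}
\frac{u(t+h)-u(t)}{h}=\frac1h\int_t^{t+h}F_m(u(r))\,dr
\rightharpoonup F_m(u(t))\qquad(h\downarrow0),
\end{align*}
and \eqref{speed} follows from the weak lower semicontinuity of the norm.
\end{proof}

\subsection{Approximate solutions}
\label{Sapp}

Given $M>0$, we fix the constants
\begin{align*}
K_0=K(M),\qquad L=3(M+K_0),\qquad R=L+K_0+2,\qquad K=K(R).
\end{align*}
We choose $\tau>0$ so that
\begin{align}
K\tau\le1,\qquad K(2RL\tau)^{1/2}\le1,
\label{tau}
\end{align}
and set $I=(-\tau,\tau)$. For $\varphi\in B_M$ and $m\in\mathbb{N}$, we consider
the following ordinary differential equation in the Hilbert space $X_m$:
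\begin{align}
u_m'=F_m(u_m)=-iAu_m+P_mg(u_m),\qquad u_m(0)=P_m\varphi .
\label{ODE}
\end{align}

\begin{lem}
\label{Ulem}
Problem \eqref{ODE} has a solution $u_m\in C^1(I;X_m)$, and $\|Au_m\|<R$ and
$\|u_m'\|\le L$ on $I$.
\end{lem}

\begin{proof}
By \eqref{Pm} and \eqref{g2}, the set $O=\{f\in X_m:\|Af\|<R\}$ is open in $X_m$,
and $F_m$ is bounded and Lipschitz on $O$. Also $P_m\varphi\in B_M\cap X_m\subset
O$. Picard's theorem gives a solution with values in $O$ on a maximal open
interval $J\subset I$ containing $0$.

Let $t\in J$. By \eqref{speed}, \eqref{tau}, and \eqref{g1} on $B_M$,
\begin{align*}
\|u_m'(t)\|\le e\,\|F_m(P_m\varphi)\|\le e\,(M+K_0)\le L .
\end{align*}
Hence $\|u_m(t)-u_m(0)\|\le L\tau$. From the equation \eqref{ODE}, together with
\eqref{g2} and \eqref{tau}, we get
\begin{align*}
\|Au_m(t)\|&\le\|u_m'(t)\|+\|g(u_m(0))\|+\|g(u_m(t))-g(u_m(0))\|\\
&\le L+K_0+K(2RL\tau)^{1/2}\le R-1 .
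\end{align*}
If an endpoint of $J$ belonged to $I$, the Lipschitz function $u_m$ would have a
limit there. This limit would lie in $B_{R-1}\cap X_m\subset O$, and $u_m$ could
be continued. Thus $J=I$.
\end{proof}

\subsection{Convergence of the approximate solutions}
\label{Sconv}

Each $u_m$ solves the full equation up to a small error. Indeed, \eqref{Pm} and
\eqref{g1} give
\begin{align}
\|u_m'-F(u_m)\|=\|(1-P_m)g(u_m)\|\le Km^{-1/2}\qquad\text{on }I.
\label{error}
\end{align}
We apply \eqref{stab}, with index $\infty$, to $u_m$ and $u_n$. Since
$K\tau\le1$,
\begin{align*}
\sup_{t\in I}\|u_m(t)-u_n(t)\|\le
e\bigl(\|P_m\varphi-P_n\varphi\|+m^{-1/2}+n^{-1/2}\bigr).
\end{align*}
So $u_m$ converges in $L^2$, uniformly on $I$, to an $L$-Lipschitz function $u$
with $u(0)=\varphi$. By Lemma \ref{Flem}, $u(t)\in B_R$ and
$F(u_m(t))\rightharpoonup F(u(t))$ for every $t\in I$, and $F(u(\cdot))$ is
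weakly continuous. All these values of $F$ have norm at most $R+K$. Hence
\eqref{error} and dominated convergence give, for every $\chi\in L^2$,
\begin{align}
(u(t)-\varphi,\chi)=\lim_{m\to\infty}\int_0^t(F(u_m(r)),\chi)\,dr
=\int_0^t(F(u(r)),\chi)\,dr .
\label{limit}
\end{align}
Thus $u'=F(u)$ wherever $u$ is differentiable, and so almost everywhere in $I$.

\subsection{Proof of Theorem \ref{main}}
\label{Sproof}

We take $T=\tau/2$.

\medskip
\noindent\emph{Existence.}
Lemma \ref{Slem}\,(ii) applies to the limit $u$, with $m=\infty$. Using
\eqref{speed} also with $s$ and $t$ exchanged, we see that $\|F(u(t))\|$ is a
continuous function of $t\in I$. A weakly continuous function in a Hilbert space
is continuous if its norm is, so $F(u)\in C(I;L^2)$. By \eqref{g2} we also have
$g(u)\in C(I;L^2)$. Consequently
\begin{align*}
Au=i\bigl(F(u)-g(u)\bigr)\in C(I;L^2),
\end{align*}
that is, $u\in C(I;D)$. By \eqref{limit}, $u\in C^1(I;L^2)$ and $u$ solves
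\eqref{NLS}.

\medskip
\noindent\emph{Uniqueness.}
Let $u,v\in C([-T,T];D)$ solve \eqref{NLS} in the sense of distributions, with
the same datum. Their values lie in some ball $B_{R'}$. By \eqref{g2}, $F(u)$ and
$F(v)$ are continuous in $L^2$, so $u,v\in C^1([-T,T];L^2)$. Now \eqref{stab},
with $m=\infty$, $\varepsilon=0$ and $R'$ in place of $R$, gives $u=v$.

\medskip
\noindent\emph{Continuous dependence.}
The solutions $u$ and $v$ with data $\varphi,\psi\in B_M$ stay in $B_R$. By
\eqref{stab} and \eqref{tau}, for $|t|\le T$,
\begin{align*}
\|u(t)-v(t)\|\le e\,\|\varphi-\psi\|,\qquad\|A(u(t)-v(t))\|\le2R .
\end{align*}
Part (ii) follows from the standard interpolation inequality
$\|f\|_{H^s}\le C_s\|f\|^{1-s/2}\|f\|_{H^2}^{s/2}$, valid for $f\in H^2(\Omega)$
and $0\le s<2$. \qed

\begin{rem}
In the arXiv version of \cite[Section 2.3]{HO}, continuity in $H^2$ is derived
from the assertion that the Duhamel integral lies in $C^1(I;L^2)$ because its
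source term lies in $C(I;L^2)$. This implication fails for general sources: if
$\chi\in L^2\setminus D$, the source $e^{it\partial_x^2}\chi$ has the Duhamel
integral $te^{it\partial_x^2}\chi$, which is not differentiable in $L^2$ for
$t\neq0$. Estimate \eqref{speed} supplies this step for all $\sigma\ge1/2$.
\end{rem}

\end{document}
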